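\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}[theorem]{Lemma}
\newtheorem{pr}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fP}{\mathfrak{Pr}}
\newcommand{\bos}{\mathrm{bos}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pf}{\operatorname{Pf}}

\begin{document}

\title{Schemes of projections of smooth superschemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Donagi and Witten proved that a complex supermanifold is split as soon as one of its finite unramified coverings is split. We show that the corresponding statement for projected supermanifolds is false. There is a compact counterexample of dimension $1|4$, and this dimension is minimal. Moreover, we determine which sets of intermediate coverings of a Galois covering can be the projected ones. We also prove that, up to a factor which is an affine space, every affine scheme of finite type in characteristic zero is the scheme of projections of a smooth proper superscheme of dimension $2|4$, and of one of even dimension one. The construction works in families. It implies that no algorithm decides whether a smooth complex superscheme of dimension $3|4$, defined over $\mathbb{Q}$, has an algebraic projection.
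\end{abstract}

\maketitle

\section*{Introduction}

This paper settles the question whether the existence of a projection of a supermanifold descends along finite unramified coverings. A supermanifold $X$ with underlying manifold $M$ is \emph{projected} if the embedding $M\to X$ has a left inverse. It is \emph{split} if $\cO_X$ is the exterior algebra of a vector bundle on $M$. Split supermanifolds are projected, and both properties have the same first obstruction, a cohomology class $\omega_2(X)$ (see \cite{green, manin}).

Donagi and Witten showed that a finite covering $Y$ of $X$ is split if and only if $X$ is, and that $\omega_2(X)\neq 0$ implies $\omega_2(Y)\neq 0$ (see \cite[Corollary 2.8]{dw}). The second statement is a step in their proof that supermoduli space is not projected, and the class $\omega_2$ is also the tool in later work such as \cite{do, cdn}. For projectedness itself they state one implication: $Y$ is projected if $X$ is. Their corollary is sometimes paraphrased as if it gave the converse (see the sentence preceding \cite[Theorem 2.8]{wang}), but we know of no earlier proof of, or counterexample to, that converse. The difficulty is that the obstructions after $\omega_2$ depend on choices. For the higher obstruction theory, mostly directed at splittings, see \cite[Section 2.2]{dw} and \cite{cn}. For retractions of infinitesimal neighbourhoods of ordinary submanifolds see \cite{abt}.

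Throughout, $\Bbbk$ is a field of characteristic zero, and $A$ and $B$ denote commutative, purely even $\Bbbk$-algebras. A \emph{curve} is smooth, projective and geometrically connected. The canonical bundle of a curve $C$ is denoted by $K_C$.

We show that the converse is false. Over every complex curve of genus at least two there is a non-projected supermanifold of dimension $1|4$ with a projected unramified double covering (Theorem \ref{double}). There is no such example of odd dimension at most three. In dimension $2|4$ nothing survives of descent: the subgroups of a finite Galois group which correspond to projected coverings can form any non-empty set closed under conjugation and under taking subgroups (Theorem \ref{galois}). For instance, a non-projected supermanifold can have projected coverings of degrees two and three. Arguments that go through $\omega_2$ are not affected by these examples.

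Our method is to study all projections at once. If $X$ is smooth and proper, they form an affine scheme $\fP(X)$ of finite type. We compute this scheme when the odd dimension is four. If $\omega_2(X)=0$, it is the product of an affine space and a scheme given by an equation
\[ Q(w)=\xi\cup w+\gamma . \]
Here $w$ runs over the projections to first order, $\xi$ and $\gamma$ are cohomology classes which can be prescribed freely, and $Q$ is a quadratic map. Along a curve of genus $g$ the map $Q$ is a Pfaffian multiplied by $2g-2$. A finite group can permute the solutions of such an equation without fixing any of them, and this is why descent fails.

Using Serre duality to choose $\xi$, we then prove that \emph{every} affine scheme $Z$ of finite type occurs, in the sense that $\fP(X)\simeq Z\times\mathbb{A}^d$ for some $X$ of dimension $2|4$ and some $d$ (Theorem \ref{universal}). The same holds in even dimension one if the odd dimension may grow (Theorem \ref{curves}). In particular, schemes of projections satisfy Murphy's law in the sense of Vakil \cite{vakil}. Since these isomorphisms are global and hold over any base algebra, they also control the existence of projections in families and over non-closed fields. Together with a theorem of Denef \cite{denef}, they show that the existence of an algebraic projection is undecidable (Theorem \ref{undecidable}).

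The first section fixes the terminology, and the second constructs $\fP(X)$. The third section gives the equation above, and the fourth computes its quadratic term. The counterexample of dimension $1|4$ is in the fifth section. The sixth and seventh sections contain the two realization theorems. The eighth section treats Galois coverings, and the ninth treats families and undecidability.

\section{Smooth superschemes and their projections}

General references for this section are \cite{manin} and \cite[Section 2]{dw}.

For a superscheme $X$, let $\cJ\subseteq\cO_X$ be the ideal generated by the odd sections, and let $X_{\bos}$ be the ordinary scheme defined by $\cJ$. A \emph{projection} of $X$ is a morphism $X\to X_{\bos}$ which is the identity on $X_{\bos}$.

Let $M$ be a smooth proper variety over $\Bbbk$ with tangent sheaf $\cT$, and let $E$ be a vector bundle on $M$. A subscript $B$ denotes base change to $B$. A \emph{superscheme of type $(M,E)$ over $B$} is a $B$-superscheme $X$, with identifications $X_{\bos}=M_B$ and $\cJ/\cJ^2=E_B$, which is locally isomorphic to $(M_B,\Lambda E_B)$ compatibly with these identifications. It is smooth and proper over $B$, of relative dimension $\dim M\,|\operatorname{rk}E$. Every connected smooth proper superscheme over $\Bbbk$ is of this form.

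Let $\cR$ be the even part of $\cO_X$, and put $\cI=\cJ\cap\cR$. Then $(|X|,\cR)$ is an ordinary scheme, $\cI$ is nilpotent, and
\[ \cI^j/\cI^{j+1}=\Lambda^{2j}E_B . \]
A projection of $X$ over $B$ is the same thing as a morphism of sheaves of $B$-algebras $\cO_{M_B}\to\cR$ which is a section of $\cR\to\cO_{M_B}$. Thus it is a morphism between two ordinary proper schemes. If $B=\mathbb{C}$, then GAGA \cite[XII, Section 4]{sga1} shows that every holomorphic projection is algebraic. Our statements on proper superschemes over $\mathbb{C}$ are therefore also statements on compact complex supermanifolds.

A \emph{covering} is a finite \'etale surjective morphism. Since $\cJ$ is nilpotent, every covering $M'\to M$ extends uniquely to a covering $X'\to X$. If $X\to M$ is a projection, then $X'\simeq X\times_M M'$, so $X'$ is projected too.

\section{The functor of projections}

Let $X$ be of type $(M,E)$ over $B$. For a $B$-algebra $A$, let $\fP(X)(A)$ be the set of projections of $X_A$ over $A$. Similarly, let $\fP_j(X)(A)$ be the set of $A$-algebra sections $\cO_{M_A}\to\cR_A/\cI_A^{j+1}$. Thus $\fP_0(X)=\Spec B$, and $\fP_j(X)=\fP(X)$ for large $j$. We identify a finite dimensional vector space with the corresponding affine space.

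The layer-by-layer argument below is standard. Compare \cite{green}, \cite[Section 2.2]{dw}, and \cite[Section 15]{zubkov}, where it is applied to automorphism group schemes.

\begin{pr}\label{tower}
Each $\fP_j(X)$ is an affine $B$-scheme of finite presentation. For $j\geq 1$, the points of $\fP_{j-1}(X)$ which lift to $\fP_j(X)$ form a closed subscheme $Y_j$, and
\[ \fP_j(X)\simeq Y_j\times H^0(M,\cT\otimes\Lambda^{2j}E). \]
If $H^1(M,\cT\otimes\Lambda^{2j}E)=0$, then $Y_j=\fP_{j-1}(X)$.
\end{pr}
\begin{proof}
Assume that $\fP_{j-1}(X)$ is represented by a finitely presented $B$-algebra, and let $s\in\fP_{j-1}(X)(A)$. If $U\subseteq M$ is open and affine, then $s$ lifts over $U_A$ because $U$ is smooth. Two lifts differ by a derivation, so the lifts form a torsor under $(\cT\otimes\Lambda^{2j}E)(U)\otimes A$. On a finite affine covering of $M$, the differences of local lifts define a class
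\[ o(s)\in H^1(M,\cT\otimes\Lambda^{2j}E)\otimes A . \]
This class is functorial in $A$, and it vanishes if and only if $s$ lifts globally. Hence $Y_j$ is defined by the finitely many coordinates of the class of the universal point. Choose a lift of the universal point over the affine scheme $Y_j$. Adding global derivations to this lift gives the required isomorphism of functors.
\end{proof}

For $B=\Bbbk$ and $j=1$, the class in this proof is $\omega_2(X)\in H^1(M,\cT\otimes\Lambda^2E)$.

\begin{cor}\label{three}
Let $X$ be smooth and proper over $\Bbbk$, of odd dimension at most three. If a covering of $X$ is projected, then $X$ is projected.
\end{cor}
\begin{proof}
Here $\cI^2=0$, so $X$ is projected if and only if $\omega_2(X)=0$. This class is compatible with coverings. Pull-back along a covering is injective on the cohomology of a vector bundle, because its composite with the trace is multiplication by the degree.
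\end{proof}

\section{Superschemes of odd dimension four}

Let $F$ and $L$ be vector bundles on $M$ with a symmetric product $F\otimes F\to L$. We regard an element $w\in H^0(M,\cT\otimes F)\otimes A$ as an $A$-linear derivation $\cO_{M_A}\to F_A$. A \emph{prolongation} of $w$ over an open set is an $A$-linear map of sheaves $P:\cO_{M_A}\to L_A$ on that set such that
\begin{equation}\label{prol}
P(fg)=fP(g)+gP(f)+w(f)w(g).
\end{equation}
If $w=\sum_a w_a\partial_a$ in \'etale coordinates, then $\frac12\sum_{a,b}w_aw_b\partial_a\partial_b$ is a prolongation. Two prolongations differ by a derivation. So the prolongations form a torsor under $(\cT\otimes L)_A$. We denote its class by
\[ Q(w)\in H^1(M,\cT\otimes L)\otimes A . \]
It is represented by the cocycle $P_i-P_j$, where the $P_i$ are any prolongations on the members of an affine open covering. The local formula shows that $Q$ commutes with \'etale pull-back. It also shows that $Q(w)$ comes from the symbol sequence for differential operators of order two, whose extension class is the Atiyah class of $\cT$ (see \cite{atiyah} and \cite[Section 2.3]{dw2}).

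In the rest of this section $E$ has rank four, and
\[ F=\Lambda^2E,\qquad L=\Lambda^4E . \]
The product $F\otimes F\to L$ is symmetric and perfect. For local sections $\xi$ of $F_B$ and $\gamma$ of $(\cT\otimes L)_B$, define an endomorphism of $\Lambda E_B$ by
\[ \Phi_{\xi,\gamma}(a)=a+\gamma(a_0)+\tfrac12\,\xi a_1+\xi a_2 , \]
where $a_n$ is the component of $a$ of degree $n$. The map $\Phi_{\xi,\gamma}-\mathrm{id}$ is an even derivation, being the sum of $a\mapsto\gamma(a_0)$ and of $\frac12\xi$ times the degree derivation. It takes values in the square-zero ideal $\Lambda^{\geq3}E_B$ and vanishes on this ideal. Hence $\Phi_{\xi,\gamma}$ is an automorphism of superalgebras, and
\[ \Phi_{\xi,\gamma}\Phi_{\xi',\gamma'}=\Phi_{\xi+\xi',\gamma+\gamma'} . \]

Now let
\[ \xi\in H^1(M,F)\otimes B,\qquad \gamma\in H^1(M,\cT\otimes L)\otimes B \]
be represented by cocycles $\xi_{ij}$ and $\gamma_{ij}$ on a finite affine covering $\{U_i\}$. The automorphisms $\Phi_{ij}=\Phi_{\xi_{ij},\gamma_{ij}}$ satisfy the cocycle condition. They define a superscheme $X(E,\xi,\gamma)$ of type $(M,E)$ over $B$, whose functions are the families $(a^i)$ of sections of $\Lambda E_B$ with $a^i=\Phi_{ij}(a^j)$.

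\begin{pr}\label{equation}
Let $Y\subseteq H^0(M,\cT\otimes F)_B$ be the subfunctor given by
\begin{equation}\label{main eq}
Q(w)=\xi\cup w+\gamma .
\end{equation}
Then $Y$ is a closed subscheme, and $\fP(X(E,\xi,\gamma))\simeq Y\times H^0(M,\cT\otimes L)$.
\end{pr}
\begin{proof}
Over $(U_i)_A$ a projection has the form
\[ s_i(f)=f+w_i(f)+P_i(f), \]
where $w_i$ takes values in $F_A$ and $P_i$ in $L_A$. The map $s_i$ is multiplicative if and only if $w_i$ is a derivation and $P_i$ is a prolongation of it. The gluing condition $s_i=\Phi_{ij}s_j$ says that
\[ w_i=w_j,\qquad P_i-P_j=\xi_{ij}w_j+\gamma_{ij} . \]
Thus $\fP_1=H^0(M,\cT\otimes F)_B$. The $P_i$ can be changed by arbitrary derivations, so a point $w$ of $\fP_1$ lifts to $\fP_2=\fP$ exactly when \eqref{main eq} holds. Now apply Proposition \ref{tower}.
\end{proof}

This computes the scheme of projections of every smooth proper superscheme of odd dimension four. Indeed, it is empty if $\omega_2\neq0$, and otherwise the next lemma applies.

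\begin{lm}\label{normal form}
Let $X$ be of type $(M,E)$ over $\Bbbk$, with $\omega_2(X)=0$. Then $\fP(X)\simeq\fP(X(E,\xi,\gamma))$ for some $\xi$ and $\gamma$.
\end{lm}
\begin{proof}
Choose an algebra section $s:\cO_M\to\cR/\cI^2$. Since $\cI^3=0$, it makes $\cI$ an $\cO_M$-module, which is an extension of $F$ by $L$. On each $U_i$ choose an algebra section $s_i:\cO_M\to\cR$ lifting $s$, and a linear section $t_i:F\to\cI$. The map
\[ \psi_i:\cO_M\oplus F\oplus L\to\cR,\qquad (f,\phi,l)\mapsto s_i(f)+t_i(\phi)+l, \]
is an isomorphism of algebras over $U_i$. The difference $\gamma_{ij}=s_j-s_i$ is a derivation with values in $L$. The difference $t_j-t_i:F\to L$ is multiplication by a unique section $\xi_{ij}$ of $F$. Both are cocycles, and $\psi_i^{-1}\psi_j$ is the restriction of $\Phi_{\xi_{ij},\gamma_{ij}}$ to the even part. Finally, $\fP(X)$ depends only on the algebra $\cR$ and its map to $\cO_M$.
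\end{proof}

\section{The quadratic obstruction along a curve}

Let $C$ be a curve of genus $g$, covered by affine open sets with \'etale coordinates $z_i$. Let $\alpha\in H^1(C,K_C)$ be the class of the cocycle
\[ \alpha_{ij}=d\log(dz_j/dz_i). \]
Up to sign this is the first Chern class of $K_C$, so its trace is $\pm(2g-2)$. Therefore $\alpha$ spans the one-dimensional space $H^1(C,K_C)$ if $g\neq1$.

Let $M=C\times N$, where $N$ is a smooth proper variety, possibly a point. We use the same notation for a bundle or a class on a factor and for its pull-back to $M$. Let $F\otimes F\to L$ be any symmetric product of vector bundles on $M$.

\begin{lm}\label{quadratic}
If $w\in H^0(M,\cT_C\otimes F)\otimes A$, then
\[ Q(w)=\alpha\cup\tfrac12 w^2\in H^1(M,\cT_C\otimes L)\otimes A , \]
where $w^2$ is regarded as a section of $\cT_C^{\otimes2}\otimes L$.
\end{lm}
\begin{proof}
Write $w=w_i\partial_i$, where $\partial_i=\partial/\partial z_i$, and take $P_i=\frac12w_i^2\partial_i^2$. Put $h=dz_j/dz_i$. Then $\partial_i=h\partial_j$ and $w_j=hw_i$. Moreover,
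\[ \partial_i^2=h^2\partial_j^2+h^{-1}(\partial_ih)\,\partial_i . \]
Hence $P_i-P_j=\frac12w_i^2\,h^{-1}(\partial_ih)\,\partial_i$. This is the contraction of $\alpha_{ij}=h^{-1}(\partial_ih)\,dz_i$ with $\frac12w^2=\frac12w_i^2\,\partial_i\otimes\partial_i$.
\end{proof}

We shall use the following curves, which are defined over $\mathbb{Q}$. For $g\geq2$, let $C_g$ be the smooth projective model of
\[ v^2=t^{2g+1}+1 . \]
It has genus $g$ and one point $\infty$ at infinity, where $t$ and $v$ have poles of orders $2$ and $2g+1$. The form $dt/v$ has divisor $(2g-2)\infty$, so it identifies $K_{C_g}$ with $\cO((2g-2)\infty)$. For $0\leq j\leq 2g$, the space $H^0(C_g,\cO(j\infty))$ consists of the polynomials in $t$ of degree at most $j/2$.

\section{Superschemes of dimension $1|4$}

\begin{theorem}\label{double}
Let $\Bbbk$ be algebraically closed, and let $C$ be a curve of genus at least two. There is a smooth proper superscheme $X$ of dimension $1|4$, with $X_{\bos}=C$, which is not projected but has a projected connected double covering.
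\end{theorem}
\begin{proof}
Choose a line bundle $\kappa$ with $\kappa^2\simeq K_C$, a line bundle $\tau$ of order two, and a line bundle $\rho$ of degree zero which is isomorphic neither to $\cO_C$ nor to $\tau$. Put
\[ V=\cO_C\oplus\tau\oplus\rho\oplus(\rho\tau)^{-1},\qquad E=\kappa\otimes V . \]
Then $\Lambda^4V$ is trivial, so $\cT\otimes L=K_C$. Further,
\[ \cT\otimes F=\Lambda^2V=\tau\oplus\tau^{-1}\oplus\rho\oplus\rho^{-1}\oplus\rho\tau\oplus(\rho\tau)^{-1}, \]
and the product pairs each summand with its inverse. Take a non-zero class $\gamma\in H^1(C,K_C)$, and let $X=X(E,0,\gamma)$.

The six summands of $\Lambda^2V$ are non-trivial line bundles of degree zero. Hence $H^0(C,\cT\otimes F)=0$, and \eqref{main eq} becomes $0=\gamma$. So $X$ is not projected.

Let $p:C'\to C$ be the connected double covering which trivializes $\tau$. The corresponding covering of $X$ is $X(p^*E,0,p^*\gamma)$. The first two summands of $p^*\Lambda^2V$ have sections $e$ and $e'$ with $ee'=1$, and their squares vanish. By Lemma \ref{quadratic},
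\[ Q(e+be')=b\,\alpha\in H^1(C',K_{C'}),\qquad b\in\Bbbk . \]
The genus of $C'$ is at least two, so $b\alpha=p^*\gamma$ for some $b$. By Proposition \ref{equation} the covering is projected.
\end{proof}

The dimension $1|4$ is minimal. The odd dimension cannot be lowered by Corollary \ref{three}, and a smooth superscheme of even dimension zero is always projected. On the other hand, schemes of projections in dimension $1|4$ are still very special.

\begin{pr}\label{quadric}
Let $X$ be of type $(C,E)$ over $\Bbbk$, where $C$ is a curve and $E$ has rank four. Then $\fP(X)$ is empty, an affine space, or a quadric hypersurface in an affine space.
\end{pr}
\begin{proof}
We may assume that $\omega_2(X)=0$, and use Lemma \ref{normal form}. If $H^0(C,\cT^{\otimes2}\otimes L)=0$, then $Q=0$ by Lemma \ref{quadratic}, and \eqref{main eq} is a system of affine-linear equations. Otherwise $L\simeq K_C^2(D)$ for a divisor $D\geq0$. Then $H^1(C,\cT\otimes L)=H^1(C,K_C(D))$ has dimension at most one. So \eqref{main eq} is at most one equation, of degree at most two.
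\end{proof}

\section{Universality in dimension $2|4$}

Let $C$ and $N$ be curves of genus at least two, with line bundles $\kappa$ and $\lambda$ and isomorphisms
\[ \kappa^2\simeq K_C,\qquad \lambda^4\simeq K_N . \]
Put
\[ M=C\times N,\qquad E=(\kappa\boxtimes\lambda)^{\oplus4},\qquad W=H^0(N,\lambda^2)\otimes\Lambda^2\Bbbk^4 . \]
An element $w\in W$ has six components $w_{ab}\in H^0(N,\lambda^2)$, and its Pfaffian is
\[ \Pf(w)=\tfrac12w^2=w_{12}w_{34}-w_{13}w_{24}+w_{14}w_{23}\in H^0(N,K_N). \]

\begin{lm}\label{linear}
Let $\ell:W\otimes B\to H^0(C,K_C)\otimes B$ be a $B$-linear map, and let $e\in H^0(C,K_C)\otimes B$. We have $H^0(M,\cT\otimes F)=W$, and there are classes $\xi$ and $\gamma$ for which \eqref{main eq} is the system
\[ \Pf(w)=0,\qquad \ell(w)+e=0 . \]
\end{lm}
\begin{proof}
We have $\cT=\cT_C\oplus\cT_N$ and
\[ F=(K_C\boxtimes\lambda^2)\otimes\Lambda^2\Bbbk^4,\qquad L=K_C^2\boxtimes K_N . \]
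The bundle $\cT_N\otimes\lambda^2\simeq\lambda^{-2}$ on $N$ has negative degree. Hence
\[ H^0(M,\cT\otimes F)=H^0(M,\cT_C\otimes F)=W . \]
Identify $H^1(N,K_N)$ with $\Bbbk$ by the trace. By the K\"unneth formula, the direct summand $H^1(M,\cT_C\otimes L)$ of $H^1(M,\cT\otimes L)$ is
\begin{equation}\label{kunneth}
H^1(M,K_C\boxtimes K_N)=\bigl(H^1(C,K_C)\otimes H^0(N,K_N)\bigr)\oplus H^0(C,K_C).
\end{equation}
By Lemma \ref{quadratic}, $Q(w)=\alpha\otimes\Pf(w)$ lies in the first summand, and $\alpha\neq0$.

Since $\lambda^2\otimes\lambda^2\simeq K_N$, Serre duality identifies $H^1(N,\lambda^2)\otimes\Lambda^2\Bbbk^4$ with $W^*$. Thus $H^1(M,F)$ has the K\"unneth summand
\[ H^0(C,K_C)\otimes H^1(N,\lambda^2)\otimes\Lambda^2\Bbbk^4=\operatorname{Hom}(W,H^0(C,K_C)). \]
Let $\xi\in H^1(M,F)\otimes B$ be the class corresponding to $\ell$. Then $\xi\cup w$ equals $\ell(w)$, in the second summand of \eqref{kunneth}. Let $\gamma$ be $e$, placed in the same summand. The two components of \eqref{main eq} are the required equations.
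\end{proof}

Every affine $B$-scheme $Z$ of finite presentation can be defined in some $\mathbb{A}^n_B$, $n\geq 1$, by finitely many polynomials of degree at most two. This is the classical device of introducing new variables for products. Write these polynomials as
\[ q(x)=\sum_{i,j}q_{ij}x_ix_j+\sum_iq_ix_i+q_0,\qquad q_{ij}=q_{ji}, \]
and put
\[ \widetilde q(x,z)=\sum_{i,j}q_{ij}z_{ij}+\sum_iq_ix_i+q_0 . \]

Suppose that $\lambda=\cO(D)$, so that $H^0(N,\lambda^2)$ is a space of rational functions. Suppose also that we have rational functions $f_1,\ldots,f_n$ on $N$ with the following property:
\begin{itemize}
\item[$(*)$] the functions $1$, $f_i$ and $f_if_j$ lie in $H^0(N,\lambda^2)$, and the products $f_if_j$ with $i\leq j$ are linearly independent over $\Bbbk$.
\end{itemize}
The $f_i$ are then linearly independent too. Let $W_Z\subseteq W_B$ consist of the elements of the form
\begin{equation}\label{slice}
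w_{12}=w_{34}=\sum_ix_if_i,\quad w_{13}=1,\quad w_{24}=\sum_{i,j}z_{ij}f_if_j,\quad w_{14}=w_{23}=0,
\end{equation}
where $z_{ij}=z_{ji}$ and all the $\widetilde q(x,z)$ vanish.

\begin{lm}\label{section}
The subscheme $W_Z$ is defined by finitely many affine-linear equations with coefficients in $B$. The map $w\mapsto x$ is an isomorphism of $W_Z\cap\{\Pf=0\}$ onto $Z$.
\end{lm}
\begin{proof}
By $(*)$, the formulas \eqref{slice} describe an affine subspace of $W$ with affine coordinates $x_i$ and $z_{ij}$, $i\leq j$. This gives the first statement. On this subspace
\[ \Pf(w)=\sum_{i,j}(x_ix_j-z_{ij})f_if_j . \]
Over any $B$-algebra, this vanishes if and only if $z_{ij}=x_ix_j$ for all $i$ and $j$. In that case $\widetilde q(x,z)=q(x)$.
\end{proof}

\begin{theorem}\label{universal}
Let $Z$ be an affine scheme of finite presentation over a $\Bbbk$-algebra $B$. There is a smooth proper $B$-superscheme $X$ of relative dimension $2|4$ such that
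\[ \fP(X)\simeq Z\times\mathbb{A}^d \]
over $B$, for some $d$. Moreover, $X_{\bos}=(C\times N)_B$ for two curves $C$ and $N$ defined over $\mathbb{Q}$.
\end{theorem}
\begin{proof}
Present $Z$ in $\mathbb{A}^n_B$ as above. Put
\[ m=2^{n+1},\qquad N=C_{2m+1},\qquad \lambda=\cO(m\infty). \]
Then $\lambda^4\simeq K_N$, and $H^0(N,\lambda^2)$ is the space of polynomials in $t$ of degree at most $m$. The numbers $2^i+2^j$ with $1\leq i\leq j\leq n$ are distinct and do not exceed $m$. So the functions $f_i=t^{2^i}$ satisfy $(*)$.

Choose $g\geq2$ at least as large as the number of affine-linear equations defining $W_Z$. Put $C=C_g$ and $\kappa=\cO((g-1)\infty)$. Since $\dim H^0(C,K_C)=g$, these equations can be written as $\ell(w)+e=0$, with $\ell$ and $e$ as in Lemma \ref{linear}. Let $X=X(E,\xi,\gamma)$ for the classes given by that lemma. The theorem follows from Proposition \ref{equation} and Lemma \ref{section}.
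\end{proof}

By Proposition \ref{tower} the odd dimension in this theorem cannot be lowered, since for odd dimension at most three $\fP(X)$ is empty or an affine space over a field. By Proposition \ref{quadric}, the dimension $2|4$ cannot be replaced by $1|4$.

\begin{rem}\label{effective}
The construction is effective. Cover each curve by the charts $t\neq\infty$ and $t\neq0$. On $N$, the cocycles $v/t^{j+1}$ with $0\leq j\leq m$ form a basis of $H^1(N,\cO(2m\infty))$, and $v/t$ spans $H^1(N,\cO(4m\infty))$. The product of $t^i$ and the class of $v/t^{j+1}$ is $\delta_{ij}$ times the class of $v/t$. We may use the latter class in place of the trace in Lemma \ref{linear}. Then the coefficients of $\xi$ and $\gamma$, in these bases and the basis $t^i\,dt/v$ of $H^0(C,K_C)$, are up to sign those of $\ell$ and $e$. So the gluing maps of $X$ can be written down from the equations of $Z$.
\end{rem}

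\section{Universality in even dimension one}

The second curve $N$ can be traded for additional odd variables. Consider the exterior algebra on odd letters
\[ p_1,\ldots,p_7,\qquad a_i,\ b_i,\ c_{ij}\quad(1\leq i,j\leq n),\qquad e_\nu\quad(1\leq\nu\leq r), \]
and put
\[ \Pi_1=p_1p_2p_3,\qquad \Pi_2=p_4p_5p_6,\qquad \Pi_3=p_1p_2p_4,\qquad \Pi=p_1\cdots p_7 . \]
Give the letters weights in $\mathbb{Z}^7$ as follows. The weights of $p_1,\ldots,p_7$ are the standard basis vectors. The other weights are determined by requiring that $\Pi_1a_i$, $\Pi_2b_i$, $\Pi_3c_{ij}$ and $\Pi e_\nu$ have weight zero. Let $\Omega_j$ be the span of the monomials of degree $j$ and weight zero.

\begin{lm}\label{letters}
Let $Z$ be an affine $B$-scheme of finite presentation. For suitable $n$ and $r$, there are an element $\sigma\in\Omega_8\otimes B$ and a $B$-linear derivation $\delta$ of the exterior algebra over $B$, of degree $4$ and weight zero, such that $Z$ is isomorphic to the subscheme of $(\Omega_4)_B$ given by
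\[ \tfrac12\omega^2=\delta\omega+\sigma . \]
\end{lm}
\begin{proof}
The sum of the coordinates of the weight is $1$ for a letter $p$, it is $-3$ for a letter $a$, $b$ or $c$, and it is $-7$ for a letter $e$. So a monomial in $\Omega_4$ consists of one letter $a$, $b$ or $c$ and three letters $p$, which are determined by the weight. Thus the general element of $\Omega_4$ is
\[ \omega=\sum_ix_i\,\Pi_1a_i+\sum_jy_j\,\Pi_2b_j+\sum_{i,j}z_{ij}\,\Pi_3c_{ij} . \]
Since $\Pi_3$ shares a letter with each of $\Pi_1$ and $\Pi_2$, we have
\[ \tfrac12\omega^2=\sum_{i,j}x_iy_j\,m_{ij},\qquad m_{ij}=\Pi_1a_i\Pi_2b_j . \]

The monomials $m_{ij}$ and $\Pi e_\nu$ are linearly independent elements of $\Omega_8$, and each of them is divisible by $\Pi_1$, by $\Pi_2$ and by $\Pi_3$. It follows that every $B$-linear map from $\Omega_4\otimes B$ to their span is the restriction of a derivation $\delta$ of degree $4$ and weight zero. Indeed, let $\delta$ kill the letters $p$ and $e$. Define $\delta a_i$, $\delta b_j$ and $\delta c_{ij}$ by removing $\Pi_1$, $\Pi_2$ and $\Pi_3$ from the prescribed images of $\Pi_1a_i$, $\Pi_2b_j$ and $\Pi_3c_{ij}$, respectively.

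Present $Z$ in $\mathbb{A}^n_B$ by polynomials $q$ of degree at most two. Let $l_1,\ldots,l_r$ be the list of the affine-linear functions $x_i-y_i$ and $\widetilde q(x,z)$. Choose $\delta$ and $\sigma$ such that
\[ \delta\omega+\sigma=\sum_{i,j}z_{ij}\,m_{ij}+\sum_\nu l_\nu(x,y,z)\,\Pi e_\nu . \]
The equation of the lemma then says that $z_{ij}=x_iy_j$, that $y_i=x_i$, and that all the $q(x)$ vanish.
\end{proof}

\begin{theorem}\label{curves}
There is a curve $C$, defined over $\mathbb{Q}$, with the following property. For every affine scheme $Z$ of finite presentation over a $\Bbbk$-algebra $B$, there is a smooth proper $B$-superscheme $X$ with $X_{\bos}=C_B$ and $\fP(X)\simeq Z\times\mathbb{A}^d$ for some $d$.
\end{theorem}
\begin{proof}
Only eleven vectors occur as weights of letters. Let $\Sigma$ be the finite set of non-zero sums of four of them, repetitions allowed. It does not depend on $n$ or $r$. Choose a homomorphism $\chi:\mathbb{Z}^7\to\mathbb{Z}$ and an odd integer $g\geq3$ such that $0<|\chi|\leq2g$ on $\Sigma$. Put
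\[ C=C_g,\qquad \mu=\cO\bigl(\tfrac{g-1}{2}\infty\bigr),\qquad \tau=\cO\bigl((0,1)-\infty\bigr), \]
where $(0,1)$ is the point $t=0$, $v=1$. Then $\mu^4\simeq K_C$. The bundle $\tau^j$ is non-trivial for $0<j\leq2g$. Indeed, a function with divisor $j(0,1)-j\infty$ would be a polynomial in $t$, and so would also vanish at $(0,-1)$.

Take $n$, $r$, $\delta$ and $\sigma$ from Lemma \ref{letters}. Let $V$ be the direct sum of one line bundle for each letter, namely $\tau^{\chi(\beta)}$ for a letter of weight $\beta$. Put $E=\mu\otimes V$. Every monomial of weight zero spans a trivial direct summand of $\Lambda V$, and $H^0(C,\Lambda^4V)=\Omega_4$ by the choice of $\chi$. The bundle $\cT\otimes\Lambda^{2j}E=\mu^{2j-4}\otimes\Lambda^{2j}V$ is a sum of line bundles of degree $(j-2)(g-1)$. Hence
\begin{equation}\label{vanish}
\begin{gathered}
H^0(C,\cT\otimes\Lambda^2E)=0,\qquad H^0(C,\cT\otimes\Lambda^4E)=\Omega_4,\\
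H^1(C,\cT\otimes\Lambda^{2j}E)=0\quad\text{for } j\geq5 .
\end{gathered}
\end{equation}

Cover $C$ by two affine open sets $U_0$ and $U_1$ with \'etale coordinates $z_0$ and $z_1$. This is possible: choose $U_0$ first, and let $z_1$ be a uniformizer at each of the remaining points. We define two even derivations of $\Lambda E_B$ over $U_0\cap U_1$. Since $\delta$ preserves weights, it gives a map $V_B\to\Lambda^5V_B$. Multiplying it by the section $\alpha_{01}$ of $K_C=\mu^4$ gives a map $E_B\to\Lambda^5E_B$. Let $D_1$ be the $\cO$-linear derivation extending this map. Next, $\alpha_{01}\sigma$ is a section of
\[ (K_C\otimes\Lambda^8V)_B=(\cT\otimes\Lambda^8E)_B . \]
Using a connection on $E$ over the affine set $U_0\cap U_1$, extend it to a derivation $D_2$ of degree $8$. Glue two copies of $\Lambda E_B$ by $\Phi=\exp(D_1+D_2)$, and call the resulting superscheme $X$.

We compute $\fP_j(X)(A)$ for $j\leq4$. Modulo terms of degree at least $10$, write a section over $U_i$ as
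\[ s_i=\mathrm{id}+u_i+w_i+u_i'+P_i , \]
where the last four terms have degrees $2$, $4$, $6$ and $8$. The gluing condition is $s_0=\Phi s_1$. In degree $2$ the $u_i$ form a global derivation, so they vanish by \eqref{vanish}. The conditions in degrees $4$ and $6$ then say that the $w_i$ and the $u_i'$ form global derivations. Therefore
\[ \fP_3(X)=\bigl(\Omega_4\times H^0(C,\cT\otimes\Lambda^6E)\bigr)_B , \]
and $w_i(f)=df\otimes\omega$ for some $\omega\in\Omega_4\otimes A$. In degree $8$ the conditions say that the $P_i$ satisfy \eqref{prol}, and that
\[ P_0-P_1=\alpha_{01}(\delta\omega+\sigma) \]
as sections of $(K_C\otimes\Lambda^8V)_A$. Apply Lemma \ref{quadratic} with $F=\Lambda^4E$ and $L=\Lambda^8E$. It shows that such $P_i$ exist if and only if
\[ \alpha\otimes\tfrac12\omega^2=\alpha\otimes(\delta\omega+\sigma) \]
in the direct summand $H^1(C,K_C)\otimes\Omega_8\otimes A$ of $H^1(C,\cT\otimes\Lambda^8E)\otimes A$. Since $\alpha\neq0$, Lemma \ref{letters} gives $Y_4\simeq Z\times H^0(C,\cT\otimes\Lambda^6E)$. By \eqref{vanish} and Proposition \ref{tower}, all the remaining steps only multiply this scheme by affine spaces.
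\end{proof}

\begin{question}
Does Theorem \ref{curves} hold with a bound on the odd dimension which is independent of $Z$, if the curve is allowed to vary?
\end{question}

\section{Galois coverings}

In this section $\Bbbk$ is algebraically closed. Let $Y\to X$ be a Galois covering with group $G$. By Section 1, the set of subgroups $H\leq G$ for which $Y/H$ is projected is closed under conjugation and under taking subgroups. We show that there are no other restrictions.

\begin{theorem}\label{galois}
Let $G$ be a finite group. Let $\mathcal{H}$ be a non-empty set of subgroups of $G$, closed under conjugation and under taking subgroups. There is a Galois covering $Y\to X$ with group $G$, where $X$ and $Y$ are connected smooth proper superschemes of dimension $2|4$, such that $Y/H$ is projected if and only if $H\in\mathcal{H}$.
\end{theorem}
\begin{proof}
Let $S$ be the disjoint union of the $G$-sets $G/H$ for $H\in\mathcal{H}$. A subgroup of $G$ has a fixed point in $S$ if and only if it belongs to $\mathcal{H}$. Identify $S$ with the subscheme $Z$ of the permutation module $\Bbbk^S$ defined by
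\[ \sum_sx_s=1,\qquad x_sx_{s'}=0\quad(s\neq s'). \]
We carry out the construction of Section 6 for $Z$ equivariantly. Recall that every curve of sufficiently large genus has a connected Galois covering with group $G$.

\emph{The functions $f_s$.} Let $N_1\to N_0$ be such a covering, with $N_0$ of genus at least two, and let $U\subset N_1$ be a non-empty invariant affine open set. Choose vectors $v_1,\ldots,v_r\in\Bbbk^S$ such that no non-zero quadratic form vanishes on all of them. Choose points $o_1,\ldots,o_r\in U$ in distinct orbits. As the action is free, there is a regular map $h:U\to\Bbbk^S$ with $h(o_i)=v_i$ and $h(go_i)=0$ for $g\neq1$. The map
\[ f(o)=\sum_{g\in G}g^{-1}h(go) \]
is equivariant and sends $o_i$ to $v_i$. So its components $f_s$ are permuted by $G$ in the same way as $S$, and their products are linearly independent in the sense of $(*)$.

\emph{The curve $N$.} Choose an effective divisor $D_0$ on $N_0$ of large degree, such that the poles of all $f_s$ are bounded by its pull-back. The linear system $|2(4D_0-K_{N_0})|$ contains a non-zero reduced divisor. Let $N'\to N_0$ be the associated branched double cover. Its canonical bundle is the pull-back of $\cO(4D_0)$. Put $N=N'\times_{N_0}N_1$. It is smooth, and it is connected because it is a double cover of $N_1$ with a branch point. The group $G$ acts freely on $N$, with quotient $N'$. Let $\lambda$ be the pull-back of $\cO(D_0)$ to $N$. Then $\lambda^4\simeq K_N$ equivariantly, and the $f_s$ satisfy $(*)$. The affine subspace $W_Z\subseteq W$ is $G$-invariant, and the isomorphism of Lemma \ref{section} is equivariant.

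\emph{The curve $C$.} Let $W'\subseteq W$ be the linear subspace parallel to $W_Z$. The image of $W_Z$ in $W/W'$ is a $G$-invariant vector. Let $C\to C'$ be a connected Galois covering with group $G$, where $C'$ has large genus $g'$. Let $\kappa$ be the pull-back of a square root of $K_{C'}$. Each representation of $G$ defines a bundle of degree zero on $C'$. Applying Riemann--Roch to its twist by $K_{C'}$, we see that every irreducible representation occurs in $H^0(C,K_C)$ at least $g'-1$ times. So for large $g'$ there is an equivariant embedding $W/W'\to H^0(C,K_C)$. Consequently $W_Z$ is given by an equation $\ell(w)+e=0$, where $\ell$ is equivariant and $e$ is invariant.

\emph{The covering.} The group $G$ acts diagonally and freely on $M=C\times N$, and the bundle $E$ is equivariant. The trace on $H^1(N,K_N)$ is invariant, so the classes $\xi$ and $\gamma$ constructed in Lemma \ref{linear} are invariant. For $H\leq G$ and any vector bundle on $M/H$, pull-back identifies its cohomology with the $H$-invariant part of the cohomology on $M$. In particular, $E$, $\xi$ and $\gamma$ descend to $M/G$ and define a superscheme $X$ there. Let $Y\to X$ be the covering corresponding to $M\to M/G$.

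The superscheme $Y/H$ is defined by the pull-backs of the same data to $M/H$. Since $Q$ commutes with \'etale pull-back, Proposition \ref{equation} shows that $Y/H$ is projected if and only if \eqref{main eq} has an $H$-invariant solution in $W$. By Lemmas \ref{linear} and \ref{section}, the solutions form a $G$-set isomorphic to $S$.
\end{proof}

\begin{cor}\label{coprime}
There is a non-projected connected smooth proper superscheme of dimension $2|4$ which has projected coverings of degrees two and three.
\end{cor}
\begin{proof}
Take $G=\mathbb{Z}/6$, and let $\mathcal{H}$ be the set of proper subgroups.
\end{proof}

\begin{rem}
Consider any obstruction class with values in abelian groups that is compatible with pull-back along coverings. Suppose that these groups have transfer maps, such that pull-back followed by transfer is multiplication by the degree. If the class vanishes on two coverings of coprime degrees, then it vanishes. By Corollary \ref{coprime}, the vanishing of such a class cannot be equivalent to projectedness.
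\end{rem}

\section{Families and undecidability}

\begin{cor}\label{constructible}
Let $\Bbbk$ be algebraically closed, let $B$ be finitely generated, and let $S$ be a constructible subset of $\Spec B$. There is a smooth proper $B$-superscheme of relative dimension $2|4$ whose fibre over a closed point $b$ is projected if and only if $b\in S$.
\end{cor}
\begin{proof}
Write $S$ as a finite union of affine locally closed subschemes, and apply Theorem \ref{universal} to their disjoint union.
\end{proof}

\begin{cor}\label{fields}
For every affine $\Bbbk$-scheme $Z$ of finite type, there is a smooth proper superscheme $X$ of dimension $2|4$ over $\Bbbk$ with the following property. For a field extension $\Bbbk'$ of $\Bbbk$, the superscheme $X_{\Bbbk'}$ is projected over $\Bbbk'$ if and only if $Z(\Bbbk')\neq\emptyset$.
\end{cor}
\begin{proof}
This is Theorem \ref{universal} with $B=\Bbbk$.
\end{proof}

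For example, the equation $x^2+1=0$ gives a real superscheme which is projected only after extension of scalars to $\mathbb{C}$. By Remark \ref{effective}, Hilbert's tenth problem over $\mathbb{Q}$ reduces to deciding whether a smooth proper superscheme of dimension $2|4$ is projected over $\mathbb{Q}$. A negative solution of that problem is announced in \cite{h10}; we do not use it.

We now regard the total space of a family as a superscheme over $\Bbbk$.

\begin{lm}\label{absolute}
Let $X$ be of type $(M,E)$ over $B$. Then $X$ has a projection over $\Bbbk$ if and only if $\fP(X)(B)\neq\emptyset$.
\end{lm}
\begin{proof}
Let $\pi:X\to\Spec B$ be the structure morphism. If $(r_1,r_2):X\to M\times\Spec B$ is a projection over $\Bbbk$, then $(r_1,\pi)$ is a projection over $B$. The converse is clear.
\end{proof}

\begin{cor}\label{analytic}
There is a smooth complex superscheme $X$ of dimension $3|4$, with $X_{\bos}$ quasi-projective, which has a holomorphic projection but no algebraic one.
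\end{cor}
\begin{proof}
Apply Theorem \ref{universal} to $B=\mathbb{C}[u]$ and the scheme $Z$ given by
\[ (1+u+u^2x_1)\,x_2=1 . \]
For any $x_1\in\mathbb{C}[u]$ the first factor is not constant, so $Z(B)=\emptyset$. By Lemma \ref{absolute} there is no algebraic projection. The entire functions $x_1=(e^u-1-u)/u^2$ and $x_2=e^{-u}$ give a holomorphic section of $\fP(X)\to\mathbb{A}^1$. Pulling back the universal projection along this section gives a holomorphic projection of $X$.
\end{proof}

Denef \cite{denef} proved the following. If $R$ is an integral domain of characteristic zero, then no algorithm decides whether a given polynomial $f\in\mathbb{Z}[u][x_1,\ldots,x_n]$, with $n$ arbitrary, has a zero in $R[u]^n$. In the next theorem a superscheme is given by finitely many affine charts and gluing maps with rational coefficients.

\begin{theorem}\label{undecidable}
No algorithm decides, for a given smooth superscheme $X$ of dimension $3|4$ over $\mathbb{Q}$, whether $X_{\mathbb{C}}$ has an algebraic projection. This remains true if $X_{\bos}$ is required to be the product of two curves and the affine line, and $X$ is required to have a projection modulo $\cJ^4$.
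\end{theorem}
\begin{proof}
Let $f\in\mathbb{Z}[u][x_1,\ldots,x_n]$. Apply Theorem \ref{universal} to $B=\mathbb{Q}[u]$ and the scheme $Z$ defined by $f=0$. By Remark \ref{effective}, the resulting superscheme $X$ can be computed from $f$. It is smooth of dimension $3|4$ over $\mathbb{Q}$, and $X_{\bos}=C\times N\times\mathbb{A}^1$. Its gluing maps $\Phi_{ij}$ fix the functions of degree zero modulo $\cJ^4$, so it has a projection modulo $\cJ^4$.

By Lemma \ref{absolute}, $X_{\mathbb{C}}$ has an algebraic projection if and only if the set
\[ \fP(X)(\mathbb{C}[u])\simeq Z(\mathbb{C}[u])\times\mathbb{C}[u]^d \]
is not empty. This happens exactly when $f$ has a zero in $\mathbb{C}[u]^n$. Denef's theorem with $R=\mathbb{C}$ completes the proof.
\end{proof}

\end{document}
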